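\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Sub}{{\operatorname{Sub}}}
\newcommand{\sgn}{{\operatorname{sgn}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\GO}{{\operatorname{GO}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\CSO}{{\operatorname{CSO}}}
\newcommand{\sR}{{}^*\!R}
\let\al=\alpha
\let\eps=\epsilon
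\let\la=\lambda
\let\si=\sigma
\let\Om=\Omega

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{conjA}[thmA]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The subnormaliser conjecture for classical groups]{The subnormaliser conjecture\\ for finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the subnormaliser conjecture of Moret\'o and Rizo fails at the
prime~$2$ for infinitely many finite simple orthogonal groups. On the other
hand, we prove its strong form for all finite simple classical groups at all
non-defining primes $\ell\ge5$, and at $\ell=3$ over fields with at least seven
elements. No assumption is made on the Sylow subgroups, and the subnormalisers
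are determined along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be an element of a finite group $G$. Write $\Irr^x(G)$ for the set of
$\chi\in\Irr(G)$ with $\chi(x)\ne0$. The \emph{subnormaliser} $\Sub_G(x)$ is
the subgroup generated by all $g\in G$ for which $\langle x\rangle$ is subnormal
in $\langle x,g\rangle$. Alperin asked for rules that express character values
through $p$-local data, and Moret\'o and Rizo proposed the following one (see
\cite[Conj.~B]{Mo26}).

\begin{conjA}[Moret\'o--Rizo]   \label{conj}
 If $x$ is a $p$-element of a finite group $G$, there is a bijection
 $\Irr^x(G)\to\Irr^x(\Sub_G(x))$, $\chi\mapsto\chi^*$, with
 $\chi(1)_p=\chi^*(1)_p$ and $\QQ(\chi(x))=\QQ(\chi^*(x))$.
\end{conjA}

The \emph{strong form} asks for $\chi^*(x)=\pm\chi(x)$. Most of the evidence
concerns \emph{picky} elements, those lying in a single Sylow $p$-subgroup. For
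these the conjecture is known in $p$-solvable groups with $p$ odd \cite{MNR},
in symmetric groups \cite{MM25}, and in quasi-simple groups of Lie type in
non-defining characteristic \cite{MS25}. For other elements there are results
on symmetric groups at $p=2$ \cite{MM25}, on certain $p$-solvable groups
\cite{So26}, and on some families of groups of Lie type \cite{Ma25}. As a step
towards the conjecture for simple groups, Malle \cite{Ma25b} computed the
subnormalisers in quasi-simple groups with abelian Sylow $p$-subgroups.

Our first result is that the conjecture does not hold for all simple groups,
even if degrees and fields are ignored.

\begin{thmA}   \label{thm:two}
 Let $q\equiv1\pmod8$. Let $G$ be $\SO_{2^n}^+(q)$ with $n\ge3$, or the simple
 group $\mathrm{P}\Om_{2^n}^+(q)$ with $n\ge4$ even. Then $G$ has a $2$-element
 $x$ with $|\Irr^x(G)|<|\Irr^x(\Sub_G(x))|$.
\end{thmA}

Our second result is that for odd primes the classical groups behave as
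predicted.

\begin{thmA}   \label{thm:odd}
 Let $q$ be a prime power and $\ell\nmid q$ an odd prime, with $q\ge7$ if
 $\ell=3$. Let $G$ be one of $\GL_n(q)$, $\GU_n(q)$, $\SL_n(q)$, $\SU_n(q)$,
 $\Sp_{2n}(q)$, or one of $\GO_n^{(\pm)}(q)$, $\SO_n^{(\pm)}(q)$,
 $\Om_n^{(\pm)}(q)$ with $n\ge7$, or a quotient of such a group by a central
 subgroup. Then for every $\ell$-element $x\in G$ there is a bijection
 $\Irr^x(G)\to\Irr^x(\Sub_G(x))$, $\chi\mapsto\chi^*$, with
 $$\chi^*(1)_\ell=\chi(1)_\ell\qquad\text{and}\qquad\chi^*(x)=\pm\chi(x).$$
\end{thmA}

In particular this covers all finite simple classical groups. The Sylow
$\ell$-subgroups may have arbitrarily large derived length, so we first have to
find the subnormalisers in the non-abelian case, which is not treated in
\cite{Ma25b}. The answer is Theorem~\ref{thm:sub}. Its proof applies Malle's
lists of overgroups of Sylow torus normalisers to the $d\ell^j$-tori for all
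$j\ge0$, where $d$ is the order of $q$ modulo~$\ell$.

The bijections are built from cores and quotients of partitions and symbols.
This method goes back to Fong--Srinivasan \cite{FS86} and
Brou\'e--Malle--Michel \cite{BMM93}. Its use to compare a symmetric group with a
wreath product is due to Rouquier, and Evseev \cite{Ev12} studied the character
values that are preserved there. In even-dimensional orthogonal groups, the
characters with degenerate symbols obey a second hook rule. The two rules are
compatible for odd primes but not for the prime~$2$, and this is the source of
Theorem~\ref{thm:two}.

We make no claim on exceptional groups, on faithful characters of spin groups,
on the defining prime, or on $\ell=3$ with $q\le5$. The proof of
Theorem~\ref{thm:odd} depends on the classification of finite simple groups
through the results that we quote.
\medskip

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:sub} determines the
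subnormalisers. Section~\ref{sec:val} sets up the two hook rules, and
Section~\ref{sec:corr} derives the basic character correspondences from them.
Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd}, and
Theorem~\ref{thm:two} in Section~\ref{sec:two}, which does not depend on
Sections~\ref{sec:sub} and~\ref{sec:odd}.

\section{Subnormalisers and classical groups}   \label{sec:pre}

\begin{lem}   \label{lem:basic}
 Let $x$ be a $p$-element of a finite group $G$.
 \begin{enumerate}[\rm(a)]
  \item $\Sub_G(x)$ is generated by the normalisers of the Sylow $p$-subgroups
   containing $x$. It contains $\bN_G(Q)$ for every $p$-subgroup $Q\ni x$, and
   hence contains $\bC_G(x)$.
  \item A subgroup $H\ni x$ contains $\Sub_G(x)$ if and only if $x$ fixes
   exactly one point of $G/H$. In that case $\Sub_G(x)=\Sub_H(x)$.
  \item If $x\in N\unlhd G$ and $G=N\bC_G(x)$, then
   $\Sub_N(x)=\Sub_G(x)\cap N$.
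  \item Taking subnormalisers commutes with direct products and with factoring
   out central subgroups.
 \end{enumerate}
\end{lem}

\begin{proof}
For (a) see \cite[\S2]{Ma25}, and (d) follows from it. Part~(b) is the criterion
of \cite[Thm~3.3]{GMP}, whose proof works for all $p$-elements. Indeed, if $x$
has only one fixed point, then every term of a subnormal series starting at
$\langle x\rangle$ fixes this point and no other. Conversely let
$H\ge\Sub_G(x)$. Then each Sylow $p$-subgroup fixes exactly one point of $G/H$.
Any fixed point of $x$ is fixed by a Sylow $p$-subgroup containing $x$, which
lies in $H$, so it is the point~$H$. For~(c), apply~(b) to
$H=\Sub_N(x)\bC_G(x)$.
\end{proof}

Throughout, $V$ is an $\FF_q$-space without a form, or a unitary, symplectic or
orthogonal space with non-degenerate sesquilinear form. We write $I(V)$ for its
isometry group, except that $I(V):=\SO(V)$ for orthogonal $V$ of odd dimension.
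If $V$ is \emph{even orthogonal}, that is, orthogonal of even dimension, we put
$I^\circ(V):=\SO(V)$, the group of rational points of the identity component.
Otherwise $I^\circ(V):=I(V)$. Finally $I_0(V)$ is $\SL(V)$, $\SU(V)$, $\Sp(V)$
or $\Om(V)$.

Subspaces are non-degenerate unless stated otherwise, and in the linear case
$\perp$ means $\oplus$. If $V=V'\perp V''$ is orthogonal and $V$, $V'$ have odd
dimension, we embed $I(V')\times I(V'')$ by $(g,h)\mapsto(\det(h)g,h)$.

Let $E$ be the group of linear characters of $I(V)/I_0(V)$. It acts by
multiplication on the characters of any subgroup of $I(V)$. In the orthogonal
case it is generated by the sign character $\det$ of $I(V)/I^\circ(V)$ and, for
odd $q$, by a spinor norm character $\nu$. Every maximal torus of $I^\circ(V)$
maps onto $I^\circ(V)/I_0(V)$.

A \emph{cycle} is a pair $\tau=(k,\eps)$ with $k\ge1$ and $\eps=\pm1$, where
$\eps=1$ in the linear case and $\eps=(-1)^k$ in the unitary case. Its
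\emph{multiples} are the cycles $j\tau:=(jk,\eps^j)$. Any two cycles have a
least common multiple. To $\tau$ belongs a cyclic maximal torus $T_\tau$ of
order $q^k-\eps$ on a space $W_\tau$. This space has dimension $k$ in the linear
and unitary cases and $2k$ otherwise, and it has type $\eps$ if it is
orthogonal. Every maximal torus of $I^\circ(V)$ is a product of tori $T_\tau$
along an orthogonal decomposition of $V$, with an extra line if $V$ is
orthogonal of odd dimension. The \emph{$\tau$-weight} of $V$ is the largest
number of mutually orthogonal copies of $W_\tau$ in~$V$. A \emph{$\tau$-frame}
is an unordered decomposition of $V$ into such copies. We write $\GL^+=\GL$ and
$\GL^-=\GU$.

\begin{lem}   \label{lem:swap}
 Let $x\in I^\circ(V)$ be a $p$-element, $p\nmid q$, and
 $Y=\Sub_{I^\circ(V)}(x)$.
 \begin{enumerate}[\rm(a)]
  \item If $V=U\perp U'$ with $U,U'\ne0$, and $x\in I^\circ(U)\times
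   I^\circ(U')$, then $Y$ contains
   $\big(\Sub_{I(U)}(x|_U)\times\Sub_{I(U')}(x|_{U'})\big)\cap I^\circ(V)$.
  \item Let $U_1,U_2$ be mutually orthogonal $x$-invariant copies of some
   $W_\tau$, and let $P_i\ni x|_{U_i}$ be Sylow $p$-subgroups of $I(U_i)$. Then
   $Y$ contains an involution that interchanges $(U_1,P_1)$ with $(U_2,P_2)$ and
   is trivial on a complement.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) For Sylow subgroups $P\ni x|_U$ and $P'\ni x|_{U'}$, the group $Y$ contains
$(\bN_{I(U)}(P)\times\bN_{I(U')}(P'))\cap I^\circ(V)$. In the even orthogonal
case neither normaliser lies in $\SO$, by the Frattini argument. So these groups
generate the stated one. In~(b), an isometry carrying $P_1$ to $P_2$ gives an
involution in $I^\circ(V)$ that normalises $P_1P_2\langle x\rangle$.
\end{proof}

Except in Section~\ref{sec:two}, $\ell$ is a prime as in Theorem~\ref{thm:odd}.
Let $\si_0=(e,\eps)$ be the smallest cycle with $\ell\mid q^e-\eps$, and let
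$\ell^b$ be the exact power dividing $q^e-\eps$. Then $\ell$ divides $|T_\tau|$
exactly when $\tau$ is a multiple of $\si_0$. Put $\si_j:=\ell^j\si_0$. Since
$\ell$ is odd,
\begin{equation}   \label{eq:odd}
 \text{in the symplectic and orthogonal cases no $\si_j$ has the form $(2i,+)$.}
\end{equation}

Let $x\in I(V)$ be an $\ell$-element. A \emph{component} of $x$ is a minimal
$x$-invariant subspace of $[V,x]$. It is a copy of some $W_{\si_j}$, and we call
$j$ its \emph{level}. The centraliser of $x$ in $I^\circ(V)$ is
$I^\circ(\bC_V(x))$ times one factor $\GL_m^\eps(q^{e\ell^j})$ for each
isomorphism type of component, where $j$ is the level and $m$ the multiplicity.

Let $M_j$ and $K_j$ be the centraliser and the normaliser in $I(W_{\si_j})$ of
the subgroup of order $\ell$ of $T_{\si_j}$. Then
$M_j\cong\GL_{\ell^j}^\eps(q^e)$, and $K_j/M_j$ is cyclic of order $e$ or $2e$,
which is prime to~$\ell$.

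\section{Subnormalisers of semisimple elements of odd order}   \label{sec:sub}

Fix $\si=\si_j=(k,\eps)$ and $W=W_\si$. Write
$V=V_0\perp W_1\perp\dots\perp W_a$, where the $W_i$ are copies of $W$ and $a$
is the $\si$-weight of $V$. Put
$$N_\si:=I(V_0)\times\big(\bN_{I(W)}(T_\si)\wr\fS_a\big).$$
This is the normaliser of a Sylow $d\ell^j$-torus, where $d$ is the order of $q$
modulo~$\ell$. Let $r=\ell$ if $j=0$. Otherwise let $r$ be a Zsigmondy prime
divisor of $q^{d\ell^j}-1$, which exists by our hypothesis on~$\ell$.

One configuration is special. Suppose that $V=W\perp W$ is orthogonal with
$k\ge2$, and let $L=\GL_2^\eps(q^k)\ge T_\si^2$. By
\cite[Prop.~4.19, Thm~4.25]{Ma25b}, applied to $r$, the group
$H_L:=\langle L,N_\si\cap\SO(V)\rangle$ is maximal in $\SO(V)$, and
\begin{equation}   \label{eq:HL}
 H_L=M.2,\qquad M=\begin{cases}\GL_{2k}^\eps(q)&\text{if $k$ is odd,}\\
   \GO_{2k}^+(q^2)&\text{if $k$ is even.}\end{cases}
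\end{equation}
The group $M$ stabilises two subspaces of $V\otimes\overline\FF_q$ that are
totally singular or not defined over $\FF_q$. An element of $N_\si$ that is
trivial on $W_2$ and has $\det=-1$ moves this pair, so $N_\si$ does not
normalise $H_L$.

\begin{prop}[Malle]   \label{prop:over}
 Suppose that $a\ge\ell$, or that $j\ge1$ and $a\ge2$. If
 $N_\si\cap I^\circ(V)\le Y<I^\circ(V)$, then one of the following holds:
 \begin{enumerate}[\rm(i)]
  \item $V_0\ne0$, and $Y$ stabilises $W_1\perp\dots\perp W_a$ or a non-zero,
   possibly degenerate, subspace of $V_0$;
  \item $V_0=0$, and $Y$ stabilises the frame $\{W_1,\dots,W_a\}$;
  \item $V$ is symplectic, $q$ is even, and $Y$ preserves a quadratic form
   polarising to the given form;
  \item $V=W_1\perp W_2$ is orthogonal, and $Y$ lies in a group of
   type~\eqref{eq:HL}.
 \end{enumerate}
\end{prop}

\begin{proof}
These are the entries of \cite[Props~4.1, 4.7, 4.11, 4.12, 4.19, 4.20]{Ma25b}
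that satisfy our conditions. None of the almost simple overgroups in
\cite[Props~4.4, 4.8, 4.15, 4.23]{Ma25b} satisfies them. For $\SO_6^\pm(q)$ use
type $A_3$. In the linear and unitary cases note that
$Y=(Y\cap I_0(V))N_\si$.

The frame in (ii) is the given one. If $\dim W=1$, this holds because $N_\si$ is
a full frame stabiliser. Otherwise an element of order $r$ with commutator space
$W_i$ moves too small a subspace to permute $r$ members of a frame. So $W_i$
belongs to every frame that it stabilises.
\end{proof}

\begin{lem}   \label{lem:one}
 Suppose that $V=W_{\si_j}$ is a single component of $x\in T_{\si_j}$. Then
 $\Sub_{I(V)}(x)=K_j$ and $\Sub_{I^\circ(V)}(x)=K_j\cap I^\circ(V)$.
\end{lem}

\begin{proof}
For $j=0$ the Sylow $\ell$-subgroups are cyclic and the claim is clear. Let
$j\ge1$ and $n=\ell^j$. A Sylow subgroup $P\ni x$ is the wreath product of
$C_{\ell^b}$ with a Sylow subgroup of $\fS_n$. As $x$ has order $\ell^{b+j}$, it
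maps to an $n$-cycle, and $x^n$ generates $\bZ(P)$. Hence $\bN_{I(V)}(P)\le K_j$.

Conversely, the subnormalisers contain the normaliser of $T_{\si_j}$, which
covers $K_j/M_j$. So it suffices to show that $\Sub_{M_j}(x)=M_j$. By
\cite[Props~4.1, 4.4, 4.7, 4.8]{Ma25b}, the maximal subgroups of
$\SL_n^\eps(q^e)$ that contain the normaliser of $T_{\si_j}$ are of type
$\GL_{n/\ell}^\eps(q^{e\ell}).\ell$. Their index has $\ell$-part
$\ell^{bn-bn/\ell-1}>1$, whereas $\Sub_{M_j}(x)$ contains a Sylow subgroup.
\end{proof}

\begin{thm}   \label{thm:sub}
 Let $G=I(V)$ and let $1\ne x\in G$ be an $\ell$-element.
 \begin{enumerate}[\rm(1)]
  \item Suppose that $V=V'\perp V''$ with $V',V''\ne0$, where for some $j$ the
   space $V''$ is the sum of the components of level at least $j$ and $V'$ has
   $\si_j$-weight~$0$. Then
   $\Sub_G(x)=\Sub_{I(V')}(x|_{V'})\times\Sub_{I(V'')}(x|_{V''})$.
  \item Suppose that $V$ is symplectic, $q$ is even and $\bC_V(x)=0$. Then $x$
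   preserves a unique quadratic form $Q$ polarising to the given form, and
   $\Sub_G(x)=\Sub_{\GO(V,Q)}(x)$.
 \end{enumerate}
 If neither applies, call $x$ \emph{reduced}, and let $J$ be the largest level
 of a component.
 \begin{enumerate}[\rm(1)]\setcounter{enumi}{2}
  \item Suppose that $x$ is reduced and stabilises exactly one $\si_J$-frame
   $\{W_1,\dots,W_m\}$. If all $W_i$ are components, then
   $\Sub_G(x)=K_J\wr\fS_m$. If $m\ge2$ and exactly $m-1$ of them are components,
   then $\Sub_G(x)=I(W_{\si_J})\wr\fS_m$.
  \item For all other reduced $x$ we have $\Sub_G(x)=G$.
 \end{enumerate}
 Moreover $\Sub_{I^\circ(V)}(x)=\Sub_G(x)\cap I^\circ(V)$, except possibly when
 $V$ is orthogonal and is the sum of two isomorphic components. In that case, if
 $\dim V>4$, the group $\Sub_{\SO(V)}(x)$ is $\SO(V)$ or $H_L$, where
 $L=\bC_G(x)$.
\end{thm}

\begin{proof}
We use induction on $\dim V$. Put $G^\circ=I^\circ(V)$ and
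$Y=\Sub_{G^\circ}(x)$.

In (1), an $x$-invariant copy of $V'$ contains no component of level at
least~$j$. So $x$ fixes only one decomposition of the shape $V'\perp V''$, and
Lemmas~\ref{lem:basic} and~\ref{lem:swap}(a) give the claim. In (2), the
quadratic forms in question are an affine space on which $x$ has exactly one
fixed point, and Lemma~\ref{lem:basic}(b) applies. In (3) the stated groups
contain $\Sub_G(x)$, by Lemmas~\ref{lem:basic}(b) and~\ref{lem:one}.

Now let $x$ be reduced, and put $\si=\si_J$ and $W=W_\si$. Note that $\bC_V(x)$
is zero or has positive $\si_0$-weight. It is non-zero if $V$ is symplectic and
$q$ is even. By Lemma~\ref{lem:one} we may assume that $V$ is not a single
component.

If $J=0$ and $V$ has $\si_0$-weight less than $\ell$, then the Sylow
$\ell$-subgroups are abelian. The assertions on $Y$ are then
\cite[Thms~4.6, 4.10, 4.17, 4.18, 4.25, 4.27]{Ma25b}. Here we use the
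exceptional isomorphisms in small dimensions. For $\GL$ and $\GU$ we multiply
$x$ by a scalar to get determinant~$1$ and apply Lemma~\ref{lem:basic}(c). We
exclude this case in Steps~1 and~2.

Write $V=V_J\perp V_<$, where $V_J$ is the sum of the components of level~$J$.
\smallskip

\emph{Step 1: $Y$ contains $I^\circ(V_<)$, and it contains $N_\si\cap G^\circ$
for a suitable choice of the $W_i$.} If $J=0$ or $V_<=0$, then $x$ is trivial on
$V_<$ and lies in $T_\si^a$. The claim follows from Lemma~\ref{lem:basic}(a).

So let $J\ge1$ and $V_<\ne0$. As $x$ is reduced, $V_<$ has $\si_0$-weight
$w\ge\ell^J$. The components in $V_<$ have $\si_0$-weights that are smaller
powers of $\ell$. Hence $V_<$ contains an $x$-invariant copy $U$ of $W$.

Let $N'$ be the analogue of $N_\si$ on $V_J$, and let $\hat Y$ be the projection
to $I(V_<)$ of $Y\cap(I(V_<)\times N')$. By Lemma~\ref{lem:swap}(a), $\hat Y$
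contains $S:=\Sub_{I(V_<)}(x|_{V_<})$, and $Y$ contains
$(\hat Y\times N')\cap G^\circ$. We claim that $\hat Y=I(V_<)$.

The element $x|_{V_<}$ is trivial or reduced. By induction we may therefore
assume that $S=K\wr\fS_m$ as in (3), with $K\ge K_i$ for some $i<J$. Take for
$U$ a sum of $\ell^{J-i}$ members of the frame of $S$. Then $S$ contains a Sylow
subgroup $P$ of $I(U)$ with $x|_U\in P$. Interchange $U$ with a component of
level~$J$. By Lemmas~\ref{lem:swap} and~\ref{lem:one}, $\hat Y$ contains a copy
of $M_J$ that acts on $U$ and contains~$P$.

Consider the $\si_0$-frame of $U$ defined by $P$, and extend it to the other
members of the frame of $S$. The group $\hat Y$ contains $T_{\si_0}^w$. Let
$\Gamma$ be the image of $\hat Y\cap N_{\si_0}$ in
$N_{\si_0}/T_{\si_0}^w=C\wr\fS_w$, where $C\cong K_i/M_i$. The groups $M_J$ and
$\fS_m$ show that $\Gamma$ maps onto $\fS_w$. The group $K_i$ provides a vector
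in $C^w$ that has a generator in $\ell^i$ places and is trivial in the others.
Since $\ell\nmid|C|$ and $\ell^i<w$, its conjugates generate $C^w$. Thus
$\hat Y\ge N_{\si_0}$.

Apply Proposition~\ref{prop:over} to $V_<$ with $j=0$. Case~(i) does not arise
as $V_0=0$, case~(ii) is excluded by $M_J$, case~(iii) by $\Sp(\bC_V(x))$, and
case~(iv) by $w\ge3$. So $\hat Y=I(V_<)$. Together with the involution
interchanging $U$ and a component, this yields $N_\si\cap G^\circ\le Y$.
\smallskip

\emph{Step 2: the group $Y$.} Suppose that $Y<G^\circ$, and apply
Proposition~\ref{prop:over} with $j=J$. If $V_0\ne0$, then $V_<$ properly
contains $V_0$ and $I^\circ(V_<)$ is irreducible on it. This excludes~(i).
Case~(iii) is again excluded by $\Sp(\bC_V(x))$.

In case (ii), $x$ stabilises only one frame, by Lemma~\ref{lem:basic}(b). Since
$I^\circ(V_<)\le Y$, the space $V_<$ is zero or a single member of that frame.
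So we are in~(3). There Step~1 and Lemmas~\ref{lem:swap} and~\ref{lem:one} show
that $Y$ is the intersection of the stated group with $G^\circ$.

In case (iv) we have $V_<=0$. Otherwise $Y$ would contain the perfect group
$\Om(W_1)\times\Om(W_2)$, which stabilises no pair of subspaces of the kind
described after~\eqref{eq:HL}. If the two components are not isomorphic, we are
in~(3). If they are isomorphic, then $Y\ge H_L$, and so $Y=H_L$.
\smallskip

\emph{Step 3: the group $\Sub_G(x)$.} It contains $Y$ and is not contained in
$G^\circ$ unless $G=G^\circ$. This proves (3) and (4), except when $Y=H_L$. In
that case $\Sub_G(x)$ contains $N_\si$, which does not normalise the maximal
subgroup $H_L$, so $\Sub_G(x)=G$. The same holds for two isomorphic components
in dimension~$4$, since an element of $\GO(V)\setminus\SO(V)$ interchanges the
two factors $\SL_2(q)$ of $\Om(V)$.
\end{proof}

\section{Character values at semisimple elements}   \label{sec:val}

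For a maximal torus $T$ of a finite connected reductive group and a class
function $\chi$, put $\sR_T\chi=\sum_\theta\langle\chi,R_T\theta\rangle\theta$.
If $x$ is semisimple, then by Deligne and Lusztig (see \cite[\S2.2]{GM20})
\begin{equation}   \label{eq:DL}
 \chi(x)=\sum_T c_T\,\sR_T\chi(x).
\end{equation}
The sum runs over the classes of maximal tori of the connected centraliser of
$x$, and the non-zero constants $c_T$ depend only on that centraliser. For a
disconnected group, $\sR_T$ is applied to the restriction to the identity
component.

Let $V$ be even orthogonal and let $H\le\GO(V)$ not be contained in $\SO(V)$. If
$\chi\in\Irr(H)$ is fixed by $\det$, then its restriction to $H\cap\SO(V)$ is a
sum $\chi'+\chi''$. We put $\delta_\chi:=\chi'-\chi''$, which is defined up to
sign. For all other characters, and for all other $V$, we put $\delta_\chi:=0$.
If $q$ is odd and $\chi$ is fixed by all of $E$, then
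$\nu\delta_\chi=\omega(\chi)\delta_\chi$ with $\omega(\chi)=\pm1$. This sign is
the commutator of the operators that intertwine $\chi$ with $\det\chi$ and
with~$\nu\chi$.

\subsection{Labels}
A \emph{slot} is an orbit $f$ on $\overline\FF_q^\times$. In the linear and
unitary cases we take orbits of $z\mapsto z^q$ and of $z\mapsto z^{-q}$,
respectively. Otherwise we take orbits under $z\mapsto z^q$ and
$z\mapsto z^{-1}$, and then call the slots $\{1\}$ and $\{-1\}$ \emph{special}.
All other slots are \emph{ordinary}. By duality, $\theta\in\Irr(T_\tau)$ has a
slot of eigenvalues $f(\theta)$. An ordinary slot $f$ occurs in this way exactly
for the multiples $\tau$ of a certain cycle~$\tau_f$.

A \emph{label} $\la$ assigns a partition $\la_f$ to each ordinary slot and an
ordered symbol to each special slot. We view a partition as a set of beads on
$\ZZ$, and a symbol as a set of beads on $\ZZ\times\{0,1\}$. The symbols have
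odd defect for orthogonal $V$ of odd dimension, and also in the slot $\{1\}$ for
symplectic $V$. All other symbols have even defect. The labels \emph{of $V$} are
those of the appropriate total rank and, for even orthogonal $V$, of the
appropriate type. For even orthogonal $V$, a label is \emph{symmetric} if each
of its symbols is \emph{degenerate}, that is, of the form $(\al,\al)$ for a
partition~$\al$.

A \emph{hook of type $\tau$} moves one bead to a vacant position. In an ordinary
slot $f$ the move is $n\mapsto n-j$, where $\tau=j\tau_f$. In a special slot it
is $(n,i)\mapsto(n-k,i)$ for $\tau=(k,+)$, and $(n,i)\mapsto(n-k,1-i)$ for
$\tau=(k,-)$. Its sign $\sgn(h)$ is $-1$ raised to the number of beads passed,
the positions being ordered lexicographically.

\begin{prop}   \label{prop:hook}
 The irreducible characters $\chi_\la$ of $I(V)$ can be indexed by the labels of
 $V$, where symbols of odd defect are taken up to transposition, so that the
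 following hold.
 \begin{enumerate}[\rm(a)]
  \item For suitable $\tilde\chi_\la=\pm\chi_\la$, and for every maximal torus
   $T=T_\tau\times T'$,
   $$\sR_T\tilde\chi_\la(t,t')=\sum_{\theta\in\Irr(T_\tau)}\theta(t)
     \sum_h\sgn(h)\,\sR_{T'}\tilde\chi_{\la-h}(t'),$$
   where $h$ runs over the hooks of type $\tau$ of $\la_{f(\theta)}$.
  \item In the linear and unitary cases $E$ acts by translating the slots. In
   the orthogonal case $\det$ transposes all symbols, and $\nu$ interchanges the
   slots $f$ and $-f$.
  \item For an odd prime not dividing $q$, the part of $|I(V)|/\chi_\la(1)$ at
   that prime equals that of $\prod|T_\tau|$, the product being taken over the
   types $\tau$ of all hooks of~$\la$.
  \item For even orthogonal $V$ and symmetric $\la$, the functions
   $\delta_{\chi_\la}$ satisfy the recursion in {\rm(a)} with two changes.
   First, $\theta(t)$ is multiplied by a sign $o(\theta)$ that is independent of
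   $\la$ and satisfies $o(\theta^g)=\det(g)o(\theta)$ for ordinary $f(\theta)$
   and $g$ normalising $T_\tau$. Second, a special slot $(\al,\al)$ contributes
   only if $\tau=(2i,+)$, and then it contributes twice the signed sum over the
   $i$-hooks of~$\al$.
  \item If $V$ is even orthogonal, $q$ is odd and $\chi_\la$ is fixed by $E$,
   then $\omega(\chi_\la)=(-1)^{\dim V/2}$.
 \end{enumerate}
\end{prop}

\begin{proof}
Lusztig's Jordan decomposition \cite[\S2.6]{GM20} identifies
$\langle\chi,R_T\theta\rangle$, up to a sign depending only on $\chi$, with the
corresponding multiplicity for a unipotent character of a centraliser in the
dual group. For $\GO(V)$ see \cite[\S1]{AMR96} and \cite{Pan}. These
multiplicities are products over the slots. They obey the Murnaghan--Nakayama
rule in ordinary slots, and Asai's formula in special slots (see \cite{FS86},
\cite[\S4.6]{GM20}, \cite[\S3]{LM16}). The usual signs in Asai's formula differ
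from ours by reordering the positions and by factors depending on the defects of
the symbols. Both can be absorbed into $\tilde\chi_\la$. This gives~(a). Part~(c)
is the hook formula for unipotent degrees \cite[\S\S4.3, 4.4]{GM20}.

The multiplicities in (a) determine a label up to transposing its symbols
independently, and they determine the action of $E$ on these classes of labels.
This proves (b) except for even orthogonal $V$. There a class has one, two or
four members, and $\det$ acts freely on it unless it has one member. If $\nu$
moves a class, we index that class compatibly with $\det$ and transport the
indexing by~$\nu$.

A $\nu$-stable class has one or four members. Four members restrict to two
characters $\chi_1,\chi_2$ of $\SO(V)$, which are conjugate under $\CSO(V)$. We
cannot have $\nu\chi_1=\chi_2$, because restriction from $\CSO(V)$ to $\Om(V)$
is multiplicity-free, by Lusztig's theorem \cite[\S1.7]{GM20}. So each of the
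four is fixed by $\nu$ or by $\nu\det$. A similitude with non-square multiplier
interchanges $\nu$ and $\nu\det$, so there are two of each kind. The same is
true of the four labels, and (b) follows. Note that this works for either choice
of~$\nu$.

For (d), an \emph{orientation} of an even orthogonal space over
$\overline\FF_q$ is one of the two $\SO$-orbits of maximal totally singular
subspaces. Fix a set $\Sigma$ that contains exactly one of $z,z^{-1}$ for each
$z\ne\pm1$. If $f(\theta)$ is ordinary, the eigenspaces for the eigenvalues in
$\Sigma$ orient the space dual to $W_\tau$. If $f(\theta)$ is special and
$\tau=(2i,+)$, the two totally singular halves of that space have the same
orientation. Let $o(\theta)$ compare this with a fixed orientation.

Under Jordan decomposition, the two constituents of $\chi_\la$ on $\SO(V)$ are
told apart by the product of the orientations of all eigenspaces. Unipotent
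characters with degenerate symbol are almost characters. So (d) follows from the
formula for the difference of the two characters of a Weyl group of type $D$
labelled $(\al,\al)$, see \cite[\S10.4]{GP00}. This difference vanishes unless
all cycles are positive of even lengths $2\mu_1,\dots,2\mu_s$. It then equals
$\pm2^s\chi^\al(\mu)$, the sign being the orientation.

For (e), multiplying $\theta$ by $\nu$ negates all eigenvalues. We can choose
$\Sigma$ stable under negation apart from $\pm\sqrt{-1}$. Then the product of
the orientations changes by $(-1)^m$, where $m$ is the multiplicity of
$\sqrt{-1}$. As $\la$ is fixed by $E$, we have $m\equiv\dim V/2\pmod2$.
\end{proof}

\subsection{Cores and quotients}
Fix a cycle $\si$. Let $\si_f$ be the least common multiple of $\si$ and
$\tau_f$ for ordinary $f$, and let $\si_f=\si$ for special $f$. The orbits on
the positions of the move of type $\si_f$ are the \emph{runners} in the
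slot~$f$. As on the usual abacus \cite[\S2.7]{JK81}, a label is determined by
its \emph{$\si$-core} and its \emph{$\si$-quotient}, which consists of one
partition for each runner. Hooks of type $j\si_f$ correspond to $j$-hooks of the
quotient. Ordering the beads runner by runner changes the signs of the
$\tilde\chi_\la$ so that
\begin{equation}   \label{eq:sign}
 \text{each such hook has the same sign as the hook of the quotient.}
\end{equation}
For symbols of odd defect we fix one ordering of each core, the same in both
special slots. Then cores and quotients are $E$-equivariant.

Write $d(\chi)$ for the $\ell$-defect of a character. Let $w_i(\la)$ be the
number of hooks of $\la$ whose type is a multiple of $\si_i$. By
Proposition~\ref{prop:hook}(c),
\begin{equation}   \label{eq:def}
 d(\chi_\la)=b\,w_0(\la)+w_1(\la)+w_2(\la)+\cdots.
\end{equation}
Let $\si=\si_j$. For $i\ge j$ the number $w_i(\la)$ depends only on the
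$\si$-quotient. For $i\le j$, each box of the quotient in the slot $f$ adds to
$w_i$ an amount that depends only on $f$, $i$ and $j$, namely the ratio of
$(\si_j)_f$ to $(\si_i)_f$.

\section{Character correspondences}   \label{sec:corr}

Let $H\le G$ be subgroups of $I(V)$ that contain the scalars of $I(V)$. In the
even orthogonal case assume that $H\not\le\SO(V)$. For
$X\subseteq H\cap I^\circ(V)$ let $\Irr^X(G)$ be the set of $\chi\in\Irr(G)$ such
that $\chi$ or $\delta_\chi$ is not identically zero on~$X$. We write
$$G\sim_XH$$
if there is an $E$-equivariant bijection $\Irr^X(G)\to\Irr^X(H)$ that preserves
$d(\chi)$ and $\omega(\chi)$, and that preserves each of $\chi|_X$ and
$\delta_\chi|_X$ up to sign.

This relation is transitive and passes to subsets of $X$. It also passes to
direct products, because $\delta$ and $\omega$ are multiplicative. When an even
orthogonal group occurs as a factor inside an odd-dimensional orthogonal or a
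symplectic group, we simply forget $\delta$ and~$\omega$.

\subsection{Direct products}

\begin{lem}   \label{lem:cut}
 Let $\si=\si_j$ and $V=V'\perp V''$, where $V'$ has $\si$-weight~$0$ and $V''$
 has a $\si$-frame. Let $X$ be a set of semisimple elements. Suppose that every
 maximal torus in the connected centraliser of an element of $X$ has the form
 $T'\times T''$, where the cycles of $T''\le I^\circ(V'')$ are multiples of $\si$.
 Then $I(V)\sim_XI(V')\times I(V'')$. For even $q$, the same condition with
 $V'=0$ gives $\Sp(V)\sim_X\GO(V)$.
\end{lem}

\begin{proof}
Every label $\kappa$ of $V'$ is a $\si$-core. Let $\mu$ be a label of $V''$ with
empty core, and let $\la$ be the label with core $\kappa$ and with the quotient
of $\mu$. The map $(\kappa,\mu)\mapsto\la$ is injective and $E$-equivariant. In
the last assertion, $\kappa$ is the symbol of odd defect and rank~$0$.

Remove the cycles of $T''$ by Proposition~\ref{prop:hook}(a). For a label
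outside the image this is impossible, and so its character has
$\sR_{T'\times T''}=0$. The same holds for a pair in which $\mu$ has a non-empty
core. For $\la$ as above, every sequence of removals ends at $\kappa$. By
\eqref{eq:sign} its sign is that of the corresponding sequence for $\mu$. Hence
$$\sR_{T'\times T''}\tilde\chi_\la=\sR_{T'}\tilde\chi_\kappa\otimes
  \sR_{T''}\tilde\chi_\mu,$$
and \eqref{eq:DL} gives the equality of values.

Now let $V$ be even orthogonal and $\si=(k,\eps)$. By \eqref{eq:odd}, the
multiples of $\si$ with even length and positive sign are the cycles $(2ik,+)$.
In Proposition~\ref{prop:hook}(d) they remove $ik$-hooks from $\al$. The
$\si$-core and $\si$-quotient of $(\al,\al)$ consist of two copies of the
$k$-core and $k$-quotient of $\al$. So the same argument, with the same
bijection, applies to~$\delta$.

The signs $\omega$ agree by Proposition~\ref{prop:hook}(e). Finally
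$d(\chi_\la)=d(\chi_\kappa)+d(\chi_\mu)$ by \eqref{eq:def} and the remarks
following it.
\end{proof}

\subsection{Wreath products}
Let $K\le I(W)$ contain the scalars, where $W=W_\si$ for an arbitrary cycle
$\si$. The irreducible characters $\psi_\eta$ of $K\wr\fS_m$ are indexed by
families $\eta=(\eta_\rho)_{\rho\in\Irr(K)}$ of partitions of total size $m$. We
modify the usual indexing by conjugating $\eta_\rho$ whenever
$\rho(-1)\ne\rho(1)$.

An element of $E$ takes the same value on a transposition of $\fS_m$ as on
$-1_W$. So with our convention $E$ acts on the $\psi_\eta$ just by permuting the
indices~$\rho$. Write $\eta_\rho$ also for the corresponding character of a
symmetric group. Then
\begin{equation}   \label{eq:wr}
 \begin{split}
 \psi_\eta(x_1,\dots,x_m)&=\prod_\rho\eta_\rho(1)\cdot
  \sum\rho_1(x_1)\cdots\rho_m(x_m),\\
 d(\psi_\eta)&=\sum_\rho\big(|\eta_\rho|\,d(\rho)+d(\eta_\rho)\big),
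 \end{split}
\end{equation}
where the first sum runs over the sequences in which each $\rho$ occurs
$|\eta_\rho|$ times.

Let $W$ be orthogonal. If all $\rho$ with $\eta_\rho\ne\emptyset$ are fixed by
$\det$, the first formula also holds for $\delta_{\psi_\eta}$, with the
$\delta_{\rho_i}$ in place of the $\rho_i$. Otherwise $\delta_{\psi_\eta}$
vanishes on the base group, because the intertwining operator moves every
isotypic component of the base group.

\begin{lem}   \label{lem:wr}
 \begin{enumerate}[\rm(a)]
  \item If $W$ is orthogonal, $q$ is odd and $\psi_\eta$ is fixed by $E$, then
   $\omega(\psi_\eta)=\prod\omega(\rho)^{|\eta_\rho|}$, where $\rho$ runs over
   the characters fixed by~$E$.
  \item If $K\sim_XK'$, then $K\wr\fS_m\sim_{X^m}K'\wr\fS_m$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Intertwining operators can be tensored and induced. So we may assume that
$\eta$ is supported on one $E$-orbit. If the orbit has length one, we take
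tensor powers of the operators.

Otherwise write $E=\langle\nu_1,\nu_2\rangle$, where $\nu_2$ moves the members
of the orbit and $\nu_1$ fixes them if the orbit has length two. Then
$\psi_\eta$ is induced from a character $\beta\otimes\nu_2\beta$ of $B\times B$,
where $B=K\wr\fS_{m/2}$ and $\nu_1\beta=\beta$. It suffices to treat the
character induced to $B\wr\fS_2$. Its module consists of two copies of
$U\otimes U$, where $U$ affords $\beta$.

Since $\nu_1\beta=\beta$, the character $\nu_1$ is trivial on $-1\in B$, and
hence on the transposition. So its operator acts in the same way on the two
copies. The operator for $\nu_2$ interchanges the copies by $\pm$ the identity
map. Thus the two operators commute.

Part (b) follows from (a) and \eqref{eq:wr}.
\end{proof}

Now let $V=W_1\perp\dots\perp W_m$ be a $\si$-frame and $H=I(W)\wr\fS_m$. Let
$\cT$ be the set of tori $T_\si^{m-1}\times T'$, where $T'$ is a maximal torus
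of $I^\circ(W_m)$.

Let $\cR$ be the set of labels of $W$ that have a hook of type $\si$. They
correspond to the runners in the slots with $\si_f=\si$, and all other labels of
$W$ are $\si$-cores. Let $\cH$ be the set of families $\eta$ with at least $m-1$
boxes on $\cR$. For $\eta\in\cH$, let $\Phi(\eta)$ be the label of $V$ with
quotient $(\eta_\rho)_{\rho\in\cR}$ whose core is the label outside $\cR$ that
carries a box, or is empty if there is none.

For orthogonal $V$, define $\cR^\delta$, $\cH^\delta$ and $\Phi^\delta$ in the
same way, using only symmetric labels and the moves allowed in
Proposition~\ref{prop:hook}(d).

\begin{lem}   \label{lem:frame}
 Let $\si$ be any cycle.
 \begin{enumerate}[\rm(a)]
  \item The map $\Phi$ is injective and $E$-equivariant. For $\eta\in\cH$ we have
   $\sR_T\chi_{\Phi(\eta)}=\pm\sR_T\psi_\eta$ for all $T\in\cT$, with a sign
   independent of $T$. All other irreducible characters of $I(V)$ and of $H$
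   have $\sR_T=0$ for all $T\in\cT$.
  \item The same holds for $\Phi^\delta$, $\cH^\delta$ and the functions
   $\delta$.
  \item If $\si=\si_j$, and if all maximal tori in the connected centralisers of
   the semisimple elements forming $X$ belong to $\cT$, then $I(V)\sim_XH$.
 \end{enumerate}
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:hook}(a) $m-1$ times. This gives zero unless $m-1$
hooks of type $\si$ can be removed, that is, unless the label is some
$\Phi(\eta)$. Removing a box on the runner $\rho$ contributes the factor
$\sR_{T_\si}\tilde\chi_\rho$, with sign $+1$ by \eqref{eq:sign}. A given
sequence $\rho_1,\dots,\rho_{m-1}$ of runners can be realised in
$\prod_\rho\eta_\rho(1)$ ways, and it leaves the label $\rho_m$ of $W$ that
carries the remaining box. This is the first formula in \eqref{eq:wr}, and (a)
follows. The proof of (b) is the same.

In (c), special slots admit no $\delta$-move of type $\si$, by \eqref{eq:odd}.
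So $\cR^\delta\subseteq\cR$, and $\Phi^\delta$ is a restriction of $\Phi$. Thus
one bijection matches both $\chi$ and $\delta_\chi$ on $X$, by \eqref{eq:DL}.

In \eqref{eq:def}, the terms with $i\le j$ for $\Phi(\eta)$ add up to
$\sum|\eta_\rho|d(\rho)$. The terms with $i>j$ add up to $\sum d(\eta_\rho)$, by
the hook formula for symmetric groups. Finally, the labels not fixed by $E$
carry an even number of boxes of an $E$-fixed $\eta$. So the signs $\omega$
agree by Lemma~\ref{lem:wr}(a) and Proposition~\ref{prop:hook}(e).
\end{proof}

\subsection{A single component}

\begin{lem}   \label{lem:cyc}
 Let $\si=\si_j$ and $T=T_\si$, and let $X$ be the set of elements of $T$ whose
 connected centraliser is $T$. Then $I(W_\si)\sim_XK_j$.
\end{lem}

\begin{proof}
The group $A=\bN_{I(W_\si)}(T)/T$ is cyclic, by \eqref{eq:odd}. Its Sylow
$\ell$-subgroup is $\bN_{M_j}(T)/T$, and the quotient is $K_j/M_j$. Let
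$\theta\in\Irr(T)$. The slot $f(\theta)$ has $|A_\theta|$ runners. So exactly
$|A_\theta|$ characters of $I(W_\si)$ involve $\theta$ in $\sR_T$, and for each
of them $\sR_T$ is $\pm$ the sum over the $A$-orbit of $\theta$.

The analogous statement holds for $M_j$. Conjugation by $K_j$ permutes the slots
of $M_j$ and does not change the partitions in them. As $K_j/M_j$ is cyclic,
Clifford theory shows that $K_j$ also has $|A_\theta|$ such characters, with the
same $\sR_T$ up to sign.

Let $\ell^s$ be the $\ell$-part of $|A:A_\theta|$. For both $I(W_\si)$ and
$M_j$ we have $w_i=\ell^{j-\max(i,s)}$ for $i\le j$, and $w_i=0$ for $i>j$. So
the defects agree.

In the orthogonal case, $A_\theta$ lies in the kernel of $\det$ exactly when
$\theta^2\ne1$. If $\theta^2=1$, then $E$ acts freely on both sides. If
$\theta^2\ne1$, then on both sides all characters are fixed by $\det$, and
$\sR_T\delta$ is $\pm$ the sum of the $\det(g)\theta^g$ over the orbit. This
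function is non-zero, so it also determines~$\omega$.

It remains to consider $\xi\in E$ that has the same order on $T$ as on
$I(W_\si)$ and stabilises the orbit of $\theta$. It fixes the labels in
question. We show that it also fixes each corresponding $\psi\in\Irr(K_j)$. It
does fix $\psi|_{M_j}$, so $\xi\psi=\beta\psi$ for some $\beta\in\Irr(K_j/M_j)$.
This settles the case where $\xi$ has $\ell$-power order.

So we may assume that the order $n$ of $\xi$ is prime to $\ell$. Put
$K^0=K_j\cap\ker\xi$ and $M^0=M_j\cap\ker\xi$. Then $M_j=M^0\bZ(M_j)$, so every
constituent of $\psi|_{M^0}$ has multiplicity divisible by $n$. Since $K^0/M^0$
is cyclic, $\psi|_{K^0}$ has at least $n$ constituents. Hence $\xi\psi=\psi$.
\end{proof}

\subsection{Passing to normal subgroups}

\begin{lem}   \label{lem:desc}
 Let $x\in I^\circ(V)$ be semisimple, $X=x\bZ(I(V))$ and
 $\bC_{I(V)}(x)\le H\le I(V)$, with $H\not\le\SO(V)$ in the even orthogonal
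 case. Suppose that we have an $E$-equivariant bijection between $E$-stable
 subsets of $\Irr(I(V))$ and $\Irr(H)$ that preserves $\omega$, and preserves
 $\chi|_X$ and $\delta_\chi|_X$ up to sign. Let $G$ be $I^\circ(V)$ or $I_0(V)$,
 with $x\in G$. Then there is a bijection between the characters of $G$ and of
 $H\cap G$ lying below these subsets that preserves the values on $X\cap G$ up
 to sign. If the given bijection preserves $\ell$-defects, so does the new one.
\end{lem}

\begin{proof}
First pass to $I^\circ(V)$. A pair $\{\chi,\det\chi\}$ gives one character. A
character fixed by $\det$ gives the two characters $(\chi\pm\delta_\chi)/2$, and
we match these according to the signs in the hypothesis. This can be done
$\nu$-equivariantly. Indeed, if $\nu\chi\ne\chi$ we transport the choice by
$\nu$. If $\nu\chi=\chi$, then $\omega(\chi)$ decides on both sides whether
$\nu$ fixes or interchanges the two constituents.

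Now $I^\circ(V)/I_0(V)$ is cyclic and is covered by the centraliser of $x$. So a
character whose stabiliser in the dual of this quotient has order $s$ restricts
to $s$ irreducible characters. Each of them has degree $\chi(1)/s$ and takes the
values $\chi(y)/s$ at $y\in X\cap I_0(V)$. The same is true for $H$.
\end{proof}

\section{The conjecture for odd primes}   \label{sec:odd}

\begin{prop}   \label{prop:full}
 Let $x\in I(V)$ be an $\ell$-element and $X=x\bZ(I(V))$. Then
 $I(V)\sim_X\Sub_{I(V)}(x)$.
\end{prop}

\begin{proof}
We follow the cases of Theorem~\ref{thm:sub}, using induction on $\dim V$ and
treating orthogonal spaces before symplectic ones. In cases (1) and (2) apply
Lemma~\ref{lem:cut} and induction. In case~(4) there is nothing to prove.

In case (3) the centraliser of $x$ stabilises the frame. So the components of
level $J$ are pairwise non-isomorphic, and Lemma~\ref{lem:frame}(c) gives
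$I(V)\sim_XI(W_{\si_J})\wr\fS_m$. If all members of the frame are components,
we continue with Lemmas~\ref{lem:cyc} and~\ref{lem:wr}(b).
\end{proof}

The exception in Theorem~\ref{thm:sub} needs a separate argument.

\begin{prop}   \label{prop:exc}
 Suppose that $\Sub_{\SO(V)}(x)=H_L$ as in Theorem~\ref{thm:sub}, and let $G_1$
 be $\SO(V)$ or $\Om(V)$. Then there is a bijection
 $\Irr^x(G_1)\to\Irr^x(H_L\cap G_1)$ that preserves $\ell$-defects and, up to
 sign, the values on $x\bZ(G_1)$.
\end{prop}

\begin{proof}
Put $G=\SO(V)$ and $H=H_L=M.2$, and let $\si=(k,\eps)$ be the cycle of the two
components. The maximal tori of $L$ are $T_1=T_\si^2$ and $T_2=T_{2\si}$. Their
normalisers in $G$ lie in $H$, by Lemma~\ref{lem:basic}(a).

Let $A$ be the cyclic group of order $2k$ from Lemma~\ref{lem:cyc}, with
generator $g$. Then $\bN_G(T_1)/T_1$ is the kernel of $\det$ on $A\wr\fS_2$. It
is generated by $\bN_M(T_1)/T_1=\langle g^2\rangle\wr\fS_2$ and
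$\gamma=(g,g)$. We can apply Proposition~\ref{prop:hook} to both $\GO(V)$
and~$M$.

Let \emph{family~I} consist of the characters of $G$ or $H$ with
$\sR_{T_1}\ne0$, and \emph{family~II} of the remaining ones with
$\sR_{T_2}\ne0$. All other characters vanish at $\pm x$. We use the prime $r$
from Section~\ref{sec:sub}. The Sylow $r$-subgroup $R$ of $T_1$ is a Sylow
subgroup of $G$, and $\bN_G(R)\le H$. By Proposition~\ref{prop:hook}(c),
family~I consists exactly of the characters of degree prime to~$r$.
\smallskip

\emph{Family I.} Each character belongs to one $\bN_G(T_1)$-orbit of pairs
$(\theta_1,\theta_2)\in\Irr(T_1)$. Up to a common sign, $\sR_{T_1}$ is $u$ times
the sum over this orbit, and $\sR_{T_2}$ is $v$ times the orbit sum of the
character $\theta_1\circ\mathrm{Norm}$ of $T_2$. Here $v=0$ unless the orbit
contains a pair with $\theta_1=\theta_2$, which we then choose. Put
$n_i=|\langle g^2\rangle_{\theta_i}|$ and $n=n_1$. The characters of $G$ for a
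given orbit are counted in the following table.
$$\begin{array}{c|l|l}
 &\text{orbit}&\text{number}\times(u,v)\\ \hline
 1&\theta_2\notin\theta_1^A,\ (\theta_1^2,\theta_2^2)\ne(1,1)&n_1n_2\times(1,0)\\
 2&\theta_2=\theta_1,\ \theta_1^2\ne1&
   n\times(1,1),\ n\times(1,-1),\ \binom n2\times(2,0)\\
 3&\theta_2=\theta_1^g,\ \theta_1^2\ne1&2n\times(1,0),\ \binom n2\times(2,0)\\
 4&\theta_2\ne\theta_1,\ \theta_1^2=\theta_2^2=1&2k^2\times(1,0)\\
 5&\theta_2=\theta_1,\ \theta_1^2=1&
   2k\times(1,1),\ 2k\times(1,-1),\ k(k-1)\times(2,0)
\end{array}$$

To see this, note that the labels are the $\si$-quotients with two boxes. Boxes
in different slots give $(1,0)$. Boxes on different runners of one slot give
$(2,0)$. A single runner gives $(1,1)$ and $(1,-1)$. For $\GO(V)$ the slot
$f(\theta_i)$ has $n_i$ runners if it is ordinary, and $2k$ if it is special. On
restriction to $G$, a label without boxes in special slots splits into two
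characters, which belong to two different orbits. In row~5, each of the $k$
labels with boxes on two transposed runners splits into a character with $(1,1)$
and one with $(1,-1)$, by Proposition~\ref{prop:hook}(d). All other labels
restrict irreducibly, in pairs.

For $M$ the slot of $\theta_i$ always has $n_i$ runners. In rows 1 and~2 the
element $\gamma$ moves the $\bN_M(T_1)$-orbit, so the characters of $M$ induce
irreducibly. In row~3 it interchanges the two slots and keeps their partitions,
so it fixes $n$ of the $n^2$ labels. In these rows $H$ therefore has the same
table as $G$. In rows 4 and~5, $H$ has the same table if $\gamma$ fixes all the
characters of $M$ concerned, and it has fewer characters otherwise. By the McKay
theorem \cite{CS} for the prime $r$, the totals for $G$ and $H$ agree. Hence the
tables agree. The $\ell$-defect depends only on the orbit, and it is the same
for $G$ and $H$ by the count in the proof of Lemma~\ref{lem:cyc}.
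\smallskip

\emph{Family II.} A label is now a single hook of type $2\si$ in a slot
$f(\theta)$, where $\theta\in\Irr(T_2)$ does not factor through the norm to
$T_\si$. The group $\bN_G(T_2)$ is transitive on the characters with this slot.
So exactly one of the two constituents on $G$ has $\sR_{T_2}\ne0$. Counting
runners as in Lemma~\ref{lem:cyc}, we find that both $G$ and $H$ have
$|\bN_G(T_2)_\theta:T_2|$ characters for which $\sR_{T_2}$ is $\pm$ the orbit
sum of $\theta$, and that their $\ell$-defects agree. By \eqref{eq:DL} this
proves the proposition for $G_1=G$.
\smallskip

\emph{Descent to $\Om(V)$.} Let $q$ be odd. As in the proof of
Lemma~\ref{lem:desc}, it suffices to show that $G$ and $H$ have equally many
$\nu$-fixed characters for each $\nu$-stable orbit and each value of $(u,v)$.

We first show that $H$ has at most as many as $G$. We have $\omega=1$ on
$\GO(V)$. So if every slot involved satisfies $f=-f$, then all the characters of
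$G$ are fixed. This leaves row~4, and row~1 with $f(\theta_2)=-f(\theta_1)$. In
the latter case $G$ has $n$ fixed characters, namely those with equal partitions
in the two slots, and no other character of $H$ can be fixed. In row~4 the group
$G$ has $2k$ fixed characters. The group $M$ has $k$, so $H$ has at most $2k$.

The number of characters of the subgroup of index two lying below a family
increases strictly with the number of fixed characters. So it is enough to show
that $G\cap\Om(V)$ and $H\cap\Om(V)$ have equally many characters below each
family. For family~I this is the McKay theorem again.

For family~II let $y$ generate the Sylow $r$-subgroup $R_1$ of $\bZ(L)$. Then
$\bC_G(y)=L$ and $\bN_G(R_1)\le H$. A character in family~II has the $r$-defect
of $R_1$. By \eqref{eq:DL} its value at $y$ is a non-zero multiple of a sum of
$r$-power roots of unity with a number of terms prime to $r$, so this value is
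non-zero. Blocks with abelian defect groups contain only characters of height
zero \cite{KM13}. Hence its $r$-block has defect group $R_1$.

Conversely, a character in a block with defect group $R_1$ does not vanish on
the $r$-section of $y$ \cite{Da66}. So its Lusztig restriction to $L$ is
non-zero. All class functions on $L$ are uniform, and so the character lies in
family~II. Thus the characters below family~II are, in both groups, those in
blocks with defect group $R_1$. By Brauer's first main theorem and \cite{Da66},
their number can be computed in the common subgroup $\bN_{\Om(V)}(R_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
In odd dimension $\GO(V)=\SO(V)\times\langle-1\rangle$, so we may assume at
first that $G$ is $I(V)$, $I^\circ(V)$ or $I_0(V)$. By Theorem~\ref{thm:sub} and
Lemma~\ref{lem:basic}(c), there are three possibilities: $\Sub_G(x)$ equals
$\Sub_{I(V)}(x)\cap G$, or $G$, or $H_L\cap G$.

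In the first case apply Proposition~\ref{prop:full} and Lemma~\ref{lem:desc}.
The second case is trivial, and in the third we apply
Proposition~\ref{prop:exc}. Since $\Sub_G(x)$ contains a Sylow $\ell$-subgroup,
equal defects mean equal $\ell$-parts of degrees.

The bijection preserves the values on $x\bZ(G)$ up to a common sign, so it
preserves central characters. An $\ell$-element of a central quotient lifts to
an $\ell$-element of $G$. Hence the result passes to central quotients by
Lemma~\ref{lem:basic}(d).
\end{proof}

\section{Counterexamples for the prime 2}   \label{sec:two}

Let $q\equiv1\pmod8$, and let $t$ generate the Sylow $2$-subgroup of
$\FF_q^\times$. For $i\ge1$ let $V_i=W_{(2^i,+)}$ be the orthogonal space of
plus type and dimension $2^{i+1}$. Let $y_i\in\SO(V_i)$ generate the Sylow
$2$-subgroup of $T_{(2^i,+)}$. It has order $2^i|t|$, its centraliser is this
torus, and it stabilises no proper non-zero non-degenerate subspace.

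Let $x_1$ be the scalar matrix $t$ in $\GL_2(q)<\SO(V_1)$, and define
$$x_{i+1}:=y_i\perp x_i\qquad\text{on}\qquad V_{i+1}=V_i\perp V_i.$$
We have $\nu(x_1)=1$ and $\nu(y_i)=-1$. So $x_i\in\Om(V_i)$ exactly when $i$ is
odd.

\begin{lem}   \label{lem:subtwo}
 For $i\ge1$ the subnormaliser of $x_{i+1}$ in $\SO(V_{i+1})$ is
 $(\GO(V_i)\wr\fS_2)\cap\SO(V_{i+1})$.
\end{lem}

\begin{proof}
Put $x=x_{i+1}$, and let $Y$ be its subnormaliser. Suppose that $x$ stabilises a
decomposition into two copies of $V_i$. If it interchanges them, then $x$ is
conjugate to $-x$. This is impossible, since $t$ is an eigenvalue of $x$ while
$-t$ is not, as $t^2\ne-1$. So $x$ stabilises both summands. The eigenvalues of
$y_i$ do not occur in $x_i$, so the space of $y_i$ lies in one summand and
therefore equals it. By Lemma~\ref{lem:basic}(b), $Y$ lies in the stated group.

Conversely, $Y$ contains a Sylow $2$-subgroup and, by Lemma~\ref{lem:swap}(b),
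an element that interchanges the summands. So it suffices to show that $Y$
contains $\Om(V_i)$ on the second summand. We use Lemma~\ref{lem:swap}(a).

For $i=1$, the group $\Sub_{\GO(V_1)}(x_1)$ contains $\SL_2(q)$ and an element
outside $\SO(V_1)$. Hence it contains both factors of $\Om(V_1)$. For $i>1$, by
induction $Y$ contains $(\GO(V_{i-1})\wr\fS_2)\cap\SO(V_i)$, which is maximal in
$\SO(V_i)$ by \cite{KL90}, \cite{BHR}. It also contains a conjugate of
$T_{(2^i,+)}$. The order of this torus has a Zsigmondy prime divisor that does
not divide the order of the maximal subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $i=n-2$, $k=2^i$, $\si=(k,+)$, $V=V_{i+1}$ and $x=x_{i+1}$. Put
$H=\GO(V_i)\wr\fS_2$. All maximal tori centralising $x$ have the form
$T_\si\times T'$. So Lemma~\ref{lem:frame}(a) and (b) apply with $m=2$, and we
compare the maps $\Phi$ and $\Phi^\delta$.

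The set $\cR\cap\cR^\delta$ consists of the labels with a hook of type $\si$ in
an ordinary slot. So $\cH\cap\cH^\delta$ consists of the families that have a
box on such a label and their other box on a symmetric label. There $\Phi$ and
$\Phi^\delta$ agree, since both add the same hook in the same ordinary slot.

Now let $\la$ lie in the images of both maps. Then $\la$ is symmetric and has a
hook of type $\si$. If such a hook lies in an ordinary slot, then
$\la\in\Phi(\cH\cap\cH^\delta)$. Otherwise it lies in a symbol $(\al,\al)$. As
$V$ has rank $2k$, this forces $\al$ to be a hook partition of $k$ and all other
slots to be empty. Let $\cE$ be the set of these \emph{exceptional} labels. Each
of them does lie in both images, and it has two different preimages
$$\eta=\Phi^{-1}(\la)\notin\cH^\delta,\qquad
  \eta'=(\Phi^\delta)^{-1}(\la)\notin\cH.$$

Remove $\cE$ and these preimages. What remains of $\Phi$ and $\Phi^\delta$
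combines to an $E$-equivariant bijection that preserves $\chi$ and $\delta_\chi$
on $\{\pm x\}$ up to sign. It also preserves $\omega$, which equals $1$ on both
sides by Proposition~\ref{prop:hook}(e) and Lemma~\ref{lem:wr}(a), as $k$ is
even. The characters outside the images and the domains of $\Phi$ and
$\Phi^\delta$ have $\chi(x)=\delta_\chi(x)=0$. By Lemma~\ref{lem:desc}, the
non-exceptional characters therefore contribute equally to the two sets in the
theorem. This holds for $\SO(V)$ and, if $x\in\Om(V)$, for $\Om(V)$. It holds
separately for each central character.

Let $\la\in\cE$, and put $u=\chi_\la(x)/2$ and $v=\delta_{\chi_\la}(x)/2$. The
two characters of $\SO(V)$ below $\chi_\la$ take the values
$$u+v,\qquad u-v$$
at $x$. Both $\psi_\eta$ and $\psi_{\eta'}$ are fixed by $\det$. At $x$ we have
$\psi_\eta=\pm2u$ and $\delta_{\psi_\eta}=0$, while $\psi_{\eta'}=0$ and
$\delta_{\psi_{\eta'}}=\pm2v$. So the four characters of $H\cap\SO(V)$ below them
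take, up to sign, the values
$$u,\qquad u,\qquad v,\qquad v.$$
The second list has at least as many non-zero entries as the first, and it has
more if $uv\ne0$.

Take $\al=(k)$ in the slot $\{1\}$. Then $\psi_\eta$ is induced from
$1\otimes\det$, so $u=\pm1$. Write $\delta_{(s)}$ for the function $\delta$ of
the unipotent label $((s),(s))$. By Proposition~\ref{prop:hook}(d) and
\eqref{eq:DL},
$$\delta_{(2^j)}(x_{j+1})=\pm2\,\delta_{(2^{j-1})}(x_j)\qquad\text{for }j\ge1.$$
On $\SO_4^+(q)$ the function $\delta_{(1)}$ is the difference of the Steinberg
characters of the two factors of type $A_1$. The element $x_1$ is central in one
factor and is regular and split in the other, so $\delta_{(1)}(x_1)=\pm(q-1)$.
Hence $v=\pm2^{i-1}(q-1)\ne0$. With Lemma~\ref{lem:subtwo}, this proves the
theorem for $\SO(V)$.

Finally let $n$ be even, so that $x\in\Om(V)$. By Lemma~\ref{lem:basic}(c), its
subnormaliser in $\Om(V)$ is $H\cap\Om(V)$. The character $\nu$ interchanges the
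two special slots. So all the exceptional characters restrict irreducibly, in
pairs, and the inequality persists. The characters used in the previous
paragraph are trivial on $-1$. By Lemma~\ref{lem:basic}(d), the inequality
therefore holds in $\mathrm{P}\Om(V)$.
\end{proof}

\begin{rem}
For $\SO_8^+(q)$ the discrepancy can be seen on the unipotent characters. The
four with degenerate symbol take the values $1$, $q-2$, $q$ and $2q-1$ at $x_2$,
up to sign. In the subnormaliser they are replaced by eight characters, whose
values up to sign are $1,1,q,q$ and four times $q-1$.
\end{rem}

\end{document}
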